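\documentclass{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{ex}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm (\arabic{enumi})}}

\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dlcop}{\mathrm{Dlcop}}
\newcommand{\ext}{\mathrm{Ext}}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Lo}{\mathcal L}
\newcommand{\even}{\mathrm{even}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\dv}{\operatorname{div}}

\title{A criterion for triviality of the loop coproduct for rational Gorenstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

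\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a simply connected space with finite dimensional rational homotopy.
Its minimal Sullivan model defines an affine cone whose components have dimension at least the homotopy Euler characteristic $\chi_\pi(M)$.
We prove that the loop coproduct is nontrivial on constant loops if and only if some component has dimension exactly $\chi_\pi(M)$.
The same condition characterizes nontriviality of the whole coproduct for pure models, for Borel constructions of elliptic manifolds, and when $\chi_\pi(M)\le 1$.
We also determine, for every such $M$, when the iterated coproducts vanish.
\end{abstract}

\section{Introduction}
The loop product of Chas and Sullivan \cite{CS} and the loop coproduct of Cohen and Godin \cite{CG} are operations on the homology of the free loop space $LM$ of a closed oriented manifold $M$.
The coproduct is close to zero.

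\begin{thm}[\cite{Tam}]
The loop coproduct of a connected closed oriented manifold is trivial if the Euler characteristic vanishes. Its iterate is always trivial.
\end{thm}

F\'elix and Thomas \cite{FT} extended both operations to simply connected Gorenstein spaces.
Over a field $\K$ of characteristic zero, these include all simply connected spaces with finite dimensional rational homotopy \cite{FHT88}.
Here the coproduct is richer.
It is nontrivial for classifying spaces of compact connected Lie groups \cite{FT}, and Naito \cite{Nai} found a Borel construction with nontrivial iterated coproduct.

We write $\dlcop$ for the dual loop coproduct of a Sullivan algebra.
The strongest vanishing theorem for it that we know is due to Wakatsuki, and extends a result of Naito on pure algebras.
A Sullivan algebra $(\wedge V,d)$ is \emph{semi-pure} if $d(V^\even)$ lies in the ideal generated by $V^\even$.

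\begin{thm}[{\cite[Theorem 1.7 (1), (3)]{Wak16}}]\label{thm_W}
Let $(\wedge V,d)$ be a Sullivan algebra with $\dim V<\infty$ and $V^1=0$. Then $\dlcop=0$ in the following two cases.
\begin{enumerate}
\item The algebra is semi-pure, and is a relative Sullivan algebra over $(\wedge y,0)$ with $|y|$ odd.
\item $\dim V^\even<\dim V^\odd$.
\end{enumerate}
\end{thm}

Neither condition is necessary. The purpose of this paper is to replace them by a necessary and sufficient one. We work with the following class, which contains the minimal and the semi-pure algebras.

\begin{defn}
A Sullivan algebra $A=(\wedge V,d)$ with $\dim V<\infty$ and $V^1=0$ is \emph{admissible} if $d(V^\even)\subset\wedge^{\ge2}V$.
\end{defn}

Fix an ordered homogeneous basis of $V$ such that the differential of each element involves only earlier ones.
Let $x_1,\dots,x_p$ be its even elements and $y_1,\dots,y_q$ its odd elements, numbered in this order.
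Put
\[
R=\K[x_1,\dots,x_p],\qquad f_j=dy_j|_{y=0}\in R,\qquad I=(f_1,\dots,f_q),\qquad n=p-q .
\]
If $A$ is a model of $M$, then $n=\chi_\pi(M)$.
Setting $y=0$ gives a cdga map $A\to(R/I,0)$.
Let $Z\subset\mathbb A^p$ be the zero set of $I$.
By Krull's theorem its irreducible components have dimension at least $n$.

\begin{defn}
An irreducible component of $Z$ is \emph{proper} if its dimension is $n$.
The \emph{virtual class} $[Z]^\vir$ is the element of the Chow group $\mathrm{CH}_n(Z)\otimes\Q$ obtained by intersecting $\mathbb A^p$ successively with the principal divisors of $f_1,\dots,f_q$ \cite[\S2.3]{Ful}.
\end{defn}

Let $\varepsilon$ denote restriction to constant loops. Our main theorem is the following.

\begin{thm}\label{thm_main}
Let $A$ be an admissible Sullivan algebra.
\begin{enumerate}
\item The composite $\varepsilon\circ\dlcop$ is nontrivial if and only if $Z$ has a proper component.
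\item Assume that $H^*(A)\to R/\sqrt I$ is surjective, or that $n\le1$.
Then $\dlcop$ is nontrivial if and only if $Z$ has a proper component.
\item If $[Z]^\vir=0$, then $\dlcop=0$. This is the case whenever $f_1,\dots,f_q$ are algebraically dependent.
\item The iterate $\dlcop\circ(\id\otimes\dlcop)$ is nontrivial if and only if the matrix $(\partial f_j/\partial x_i)$ has rank $q$ at some point of $Z(\overline\K)$.
In that case all higher iterates are nontrivial.
\end{enumerate}
\end{thm}

Theorem \ref{thm_W} is contained in the last sentence of (3): in its first case $f_1=0$, and in its second case the minimal model has $q>p$.
For the main classes of examples, the criterion can be read off from the cohomology ring.

\begin{cor}\label{cor_main}
Let $M$ be a simply connected space with finite dimensional rational homotopy. Assume one of the following.
\begin{enumerate}
\item $M$ has a Sullivan model with $\dim V<\infty$, $V^1=0$ and $d(V^\even)=0$, for instance a pure model.
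\item $M=EG\times_GF$ for a smooth action of a compact connected Lie group $G$ on a simply connected, rationally elliptic, closed manifold $F$.
\end{enumerate}
Then the loop coproduct of $M$ is nontrivial if and only if $H^*(M;\K)$ has a minimal prime ideal $\mathfrak p$ with $\dim H^*(M;\K)/\mathfrak p=\chi_\pi(M)$.
\end{cor}

\begin{cor}\label{cor_zero}
Let $M$ be any simply connected space with finite dimensional rational homotopy and $\chi_\pi(M)=0$.
Its loop coproduct is nontrivial if and only if $H^*(M;\K)$ is finite dimensional.
\end{cor}

We have not been able to decide whether the hypothesis in Theorem \ref{thm_main} (2) can be dropped.
A counterexample would have $n\ge2$, no proper component and $[Z]^\vir\ne0$. Its coproduct would vanish on constant loops and have trivial iterate.
The part of \cite[Theorem 1.7]{Wak16} concerning the loop product is not treated here.

The proof has three steps. We first give a closed formula for the shriek map.
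It is modelled on the constructions of \cite{Nai} and \cite[\S5]{Wak16}, but needs no semi-purity.
Next we deform the restriction of this map to the diagonal into integration over a cycle on $Z$.
Finally we apply the Grauert--Riemenschneider vanishing theorem.

For pure algebras with $p=q$, the underlying algebraic fact is classical: the Jacobian determinant lies outside $I$ exactly when the zero at the origin is isolated.
This is due to Scheja and Storch \cite{SS} and Vasconcelos \cite{Vas}; see also Hickel \cite{Hic}.
Currents were applied to that question by Berenstein and Yger \cite{BY}.
The idea of expressing a cycle as a Jacobian times a residue current of the Koszul complex appears in \cite{And,LW}.

\tableofcontents

\section{String topology}
From now on $A=(\wedge V,d)$ is admissible. Maps obey the Koszul sign rule, and $\pm$ denotes a sign depending only on parities.
We write $(y)$ for the ideal generated by all the $y_j$, and use $(x)$ and $(\bar y)$ in the same way.

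Put $A^e=A\otimes A$, and write $v_{(1)}=v\otimes1$ and $v_{(2)}=1\otimes v$.
Let $\overline V^k=V^{k+1}$, and let $s$ be the derivation with $sv_{(i)}=\bar v$ and $s\bar v=0$.
We use the cdga $\Pa=(A^e\otimes\wedge\overline V,d)$ defined by
\[
d\bar v=v_{(2)}-v_{(1)}-\sum_{k\ge1}\frac{(sd)^k}{k!}v_{(1)} .
\]
It has the following properties; see \cite[\S15(c)]{FHT01} and \cite[Appendix A]{Wak16}.
\begin{itemize}
\item[(P1)] The map $\Pa\to A$ with $v_{(i)}\mapsto v$ and $\bar v\mapsto0$ is a relative Sullivan model of the multiplication.
\item[(P2)] $\exp(sd+ds)(g_{(1)})=g_{(2)}$ for all $g\in A$.
\item[(P3)] The derivation $s$ descends to the free loop model $\Lo=A\otimes_{A^e}\Pa=A\otimes\wedge\overline V$, where $ds=-sd$.
\item[(P4)] For a basis element $v$, the element $d\bar v-v_{(2)}+v_{(1)}$ lies in the ideal $(\overline V)$. It involves only $w_{(1)},w_{(2)},\bar w$ for basis elements $w$ preceding $v$.
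\end{itemize}
The complex $\Lo$ is the direct sum of the subcomplexes $\Lo_k=A\otimes\wedge^k\overline V$, and $\varepsilon\colon\Lo\to A$ is the projection to $\Lo_0$.

The space $\ext_A(\K,A)$ is one dimensional \cite{FHT88}.
If it lies in degree $m$, then $\ext^m_{A^e}(A,A^e)$ is also one dimensional (\cite[Theorem 12]{FT}, \cite[Theorem 3.1]{Wak19}).
A generator of the latter is the \emph{shriek map}. Let $\delta\colon\Pa\to A^e$ represent it. We call
\[
e=A\otimes_{A^e}\delta\colon\Lo\to A
\]
the \emph{Euler class}.

We recall the description of $\dlcop$ from \cite{Nai} and \cite[\S3]{Wak16}.
Take three copies $\Pa_0,\Pa_1,\Pa_2$ of $\Pa$, and let $\varepsilon_i$ collapse $\Pa_i$ to $A$ by (P1).
The algebra $\Pa_{ij}=\Pa_i\otimes_{A^e}\Pa_j$ models loops which run along the $i$-th path and return along the $j$-th.
Both $\varepsilon_i$ and $\varepsilon_j$ are surjective quasi-isomorphisms $\Pa_{ij}\to\Lo$.
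Given cocycles $a,b\in\Lo$, choose cocycles $\hat a\in\Pa_{10}$ and $\hat b\in\Pa_{02}$ with $\varepsilon_0\hat a=a$ and $\varepsilon_2\hat b=b$.
Their product lies in $\Pa_0\otimes_{A^e}\Pa_{12}$, and $\varepsilon_0(\hat a\hat b)$ represents the restriction of $a\times b$ to $LM\times_MLM$. Thus
\begin{equation}\label{eq_def}
\dlcop(a\otimes b)=\pm\bigl[\varepsilon_2(\delta\otimes\id)(\hat a\hat b)\bigr].
\end{equation}

\begin{lem}\label{lem_formula}
Let $a,b\in\Lo$ be cocycles.
\begin{enumerate}
\item There is a cocycle $\tilde a\in\Lo\otimes_A\Lo$ with $(\varepsilon\otimes\id)\tilde a=a$ and
\[
\dlcop(a\otimes b)=\pm\bigl[(e\otimes\id)((b\otimes1)\tilde a)\bigr].
\]
\item Suppose that $H^*(e)=0$ and $b=g_0\,sg_1\cdots sg_l$ for cocycles $g_i\in A$. Then $\dlcop(a\otimes b)=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $\delta$ is $A^e$-linear, $\varepsilon_2(\delta\otimes\id)=(e\otimes\id)\varepsilon_2$. Take $\tilde a=\varepsilon_2\hat a$.

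(2) For a cocycle $g\in A$, put $\hat g=\sum_{k\ge1}(sd)^{k-1}sg_{(1)}/k!\in\Pa$.
Then $d\hat g=g_{(2)}-g_{(1)}$ by (P2). The image of $\hat g$ is $sg$ in $\Lo$ and $0$ in $A$.
Writing $\hat g^{[i]}$ for its copy in $\Pa_i$, we may therefore take
\[
\hat b=(g_0)_{(1)}\prod_{i=1}^l\bigl(\hat g_i^{[0]}-\hat g_i^{[2]}\bigr).
\]
It suffices to show that \eqref{eq_def} vanishes with $\varepsilon_1$ in place of $\varepsilon_2$. We have
\[
\varepsilon_1(\delta\otimes\id)(\hat a\hat b)
=(e\otimes\id)\Bigl((\varepsilon_1\hat a\otimes1)\,g_0\prod_{i=1}^l(sg_i\otimes1-1\otimes sg_i)\Bigr).
\]
This is a sum of terms $\pm e(\omega)\omega'$ with $\omega,\omega'$ cocycles of $\Lo$. Each is a coboundary.
\end{proof}

\section{Construction of the shriek map}
Let $\pi\colon\Pa\to A^e$ be the $A^e$-linear map which sends $\bar x_1\cdots\bar x_p$ to $1$ and every other monomial in the $\bar x_i,\bar y_j$ to $0$.
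For $T\in\Pa$, define the $A^e$-linear map $\langle T\rangle$ by $\langle T\rangle(\omega)=\pi(T\omega)$.
It is zero if $T\in(\bar y)$.

\begin{lem}\label{lem_bracket}
Assume that
\begin{equation}\label{eq_cond}
d\bar y_j\cdot T=0\quad\text{and}\quad d\bar y_j\cdot\frac{\partial T}{\partial\bar y_j}=0\qquad(1\le j\le q).
\end{equation}
Then the differential of $\langle T\rangle$ in the Hom complex is $\pm\langle dT\rangle$.
\end{lem}
\begin{proof}
Write $d=d'+d''$ with $d''=\sum_jd\bar y_j\cdot\partial/\partial\bar y_j$.
We claim that $\pi(d'\mu)=0$ for each monomial $\mu$ in the $\bar x_i,\bar y_j$.
If $\mu\in(\bar y)$, then $d'\mu\in(\bar y)$.
Otherwise $d'\mu$ is a sum of terms $\pm d\bar x_i\cdot(\mu/\bar x_i)$, and such a term does not involve $\bar x_i$ by (P4).
This proves the claim, so $\pi d'=\pm d\pi$.

By \eqref{eq_cond} we have $d''(T\omega)=0$ for all $\omega$. Hence $d\pi(T\omega)=\pm\pi d(T\omega)$, and the Leibniz rule gives the result.
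\end{proof}

\begin{thm}\label{thm_shriek}
The map $\delta=\langle d\bar y_1\cdots d\bar y_q\rangle$ is a cocycle representing the shriek map.
\end{thm}
\begin{proof}
Each $d\bar y_j$ has odd degree and does not involve $\bar y_j$. So $T=d\bar y_1\cdots d\bar y_q$ satisfies \eqref{eq_cond}, and $\delta$ is a cocycle.

Setting all $v_{(1)}$ equal to zero, we obtain a semifree resolution $E=A\otimes\wedge\overline V$ of $\K$ and a cocycle $\delta'\colon E\to A$.
It suffices to prove that $\delta'$ is nonzero in $\ext_A(\K,A)$, for then $\delta$ has degree $m$ and is nontrivial.

Put $t_i=d\bar x_i\in E$. Modulo $V$, this element equals $-s(dx_i)$, which vanishes modulo $V$ by admissibility. With (P4), this gives
\[
t_i-x_i\in(x_1,\dots,x_{i-1},y_1,\dots,y_q).
\]
Hence $(t_1,\dots,t_p)$ and $(x_1,\dots,x_p)$ have the same radical in the commutative ring $E^\even$.

Consider the local cohomology module $N=H^p_{(x)}(A)$.
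It is a dg $A$-module with basis the monomials $y_{j_1}\cdots y_{j_k}/x^\alpha$, where all $\alpha_i\ge1$. We have
\[
E\otimes_AN=H^p_{(x)}(E)=H^p_{(t)}(E).
\]
The second identification respects $d$, because it is obtained by comparing both \v Cech complexes with the \v Cech complex on all the $x_i$ and $t_i$.
The fraction $z=\bar x_1\cdots\bar x_p/(t_1\cdots t_p)$ is a cocycle, since each $t_i$ is a cocycle and annihilates $1/(t_1\cdots t_p)$.

For any $w\in E\otimes_AN$, the element $\pi(\bar x_1\cdots\bar x_p\,w)$ depends only on $w$ modulo $\overline V$.
Modulo $\overline V$ we have $d\bar y_j=y_j$ and $t_i=x_i$. Therefore
\[
(\delta'\otimes\id)(z)=\pm\frac{y_1\cdots y_q}{x_1\cdots x_p}.
\]
Since $V^1=0$, every other basis element of $N$ has degree smaller by at least two. So this element is not a coboundary, and neither is $\delta'$.
\end{proof}

We use this representative from now on. The element $dy_j-f_j$ has even degree, so it lies in $(y_1,\dots,y_{j-1})^2$. Hence, in $\Lo$,
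\begin{equation}\label{eq_tri}
dy_j\equiv f_j,\qquad d\bar y_j\equiv-sf_j\pmod{(y_1,\dots,y_{j-1})}.
\end{equation}

\begin{cor}\label{cor_euler}
The Euler class vanishes on $\Lo_k$ for $k\ne n$, and
\[
e(\omega)\equiv\pm\pi(sf_1\cdots sf_q\cdot\omega)\pmod{(y)}.
\]
For cocycles $a\in\Lo$ and $b\in\Lo_k$ with $k\ge n$, we have $\dlcop(a\otimes b)=\pm[e(b)a]$.
\end{cor}
\begin{proof}
We have $e(\omega)=\pi(d\bar y_1\cdots d\bar y_q\,\omega)$ with $d\bar y_j\in\Lo_1$. This and \eqref{eq_tri} give the first sentence.
For the second, use Lemma \ref{lem_formula} (1): only the component of $\tilde a$ in $\Lo_0\otimes_A\Lo$ contributes.
\end{proof}

\section{Localization of the Euler class}
In this section $\K=\C$. Let $\mathcal D^k$ be the space of currents of bidegree $(0,k)$ on $\C^p$.
For $N=A$ or $N=\Lo$, put $N^\infty=N\otimes_R\mathcal D^*$. We give it the differential $D=d+\bar\partial$, where
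\[
d(\mu\otimes u)=d\mu\otimes u+(-1)^{|\mu|}\sum_i\mu\cdot dx_i\otimes\frac{\partial u}{\partial x_i}.
\]
Here $dx_i$ still means the Sullivan differential.
Then $N^\infty$ is a $\mathbb Z/2$-graded dg $A$-module, and $\Lo^\infty=A^\infty\otimes_A\Lo$.

\begin{lem}\label{lem_inj}
The map $H^*(N)\to H(N^\infty)$ is injective.
\end{lem}
\begin{proof}
By Dolbeault's theorem, $\mathcal D^*$ is a finite resolution of the ring $\mathcal O$ of entire functions.
Since $N$ is free over $R$, the map $N\otimes_R\mathcal O\to N^\infty$ is a quasi-isomorphism.
If an element of $N$ has a primitive in $N\otimes_R\mathcal O$, then the terms of the appropriate degree in its Taylor expansion give a primitive in $N$.
\end{proof}

We regard $\bar x_i$ as the holomorphic differential of $x_i$.
Then currents of every bidegree are elements of $\Lo^\infty$, and $sf$ is the holomorphic differential of $f\in R$.
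For $\omega\in\Lo$, let $\omega_0$ be the polynomial differential form obtained by setting $y=\bar y=0$.

Each $T\in\Lo^\infty$ defines an $A$-linear map $\langle T\rangle\colon\Lo\to A^\infty$ by $\omega\mapsto\pi(T\omega)$.
Lemma \ref{lem_bracket} holds for these maps, with $D$ in place of $d$ and with the same proof.

For an irreducible subvariety $W\subset\C^p$, let $[W]$ be its integration current.
For a nonzero rational function $\varphi$ on $W$, the Poincar\'e--Lelong formula says that
\begin{equation}\label{eq_PL}
\bar\partial\Bigl(\frac{s\varphi}{\varphi}\wedge[W]\Bigr)=\pm2\pi i\,[\dv\varphi].
\end{equation}
See \cite[Chapter III, \S2]{Dem} for smooth $W$; the general case follows by pushing forward from a resolution.
If $f\in R$ vanishes on $W$, then both $f$ and $sf$ annihilate $[W]$ and $(s\varphi/\varphi)\wedge[W]$.

Define effective cycles $c_j$ and currents $\gamma_j$ inductively. Start with $c_0=\C^p$. If $c_{j-1}=\sum m_WW$, put
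\[
c_j={\sum}'m_W\dv(f_j|_W),\qquad
\gamma_j={\sum}'m_W\frac{sf_j}{f_j}\wedge[W],
\]
where the sums run over those $W$ on which $f_j$ is not identically zero.
The cycle $c_j$ has dimension $p-j$ and lies in $\{f_1=\dots=f_j=0\}$.
By definition, $c=c_q$ represents $[Z]^\vir$. We have
\begin{equation}\label{eq_gamma}
\begin{gathered}
\bar\partial\gamma_j=\pm2\pi i\,[c_j],\qquad f_j\gamma_j=sf_j\wedge[c_{j-1}],\\
f_k\gamma_j=0\quad(k<j),\qquad sf_k\wedge\gamma_j=0\quad(k\le j).
\end{gathered}
\end{equation}

The following proposition is the key step.

\begin{prop}\label{prop_loc}
There is a constant $\lambda\ne0$ such that $e\colon\Lo\to A^\infty$ is $A$-linearly homotopic to
\[
\lambda\,\langle y_1\cdots y_q[c]\rangle\colon\ \omega\longmapsto\pm\lambda\,y_1\cdots y_q\,\pi([c]\wedge\omega_0).
\]
\end{prop}
\begin{proof}
Put
\[
U_j=y_1\cdots y_j\,[c_j]\,d\bar y_{j+1}\cdots d\bar y_q,\qquad
T_j=y_1\cdots y_j\,\gamma_j\,d\bar y_{j+1}\cdots d\bar y_q .
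\]
Then $\langle U_0\rangle=e$ and $U_q=y_1\cdots y_q[c]$.

We first check \eqref{eq_cond} for $T_j$.
For $k\le j$, the element $d\bar y_k$ annihilates $y_1\cdots y_j\gamma_j$ by \eqref{eq_tri} and \eqref{eq_gamma}.
For $k>j$, it annihilates the factor $d\bar y_k$.
The operator $\partial/\partial\bar y_k$ changes neither of these factors. So \eqref{eq_cond} holds.

Next we compute $DT_j$. The factors $d\bar y_k$ are cocycles, so there are three contributions.
\begin{itemize}
\item By \eqref{eq_tri}, $d(y_1\cdots y_j)=\sum_k\pm f_k\,y_1\cdots\widehat{y_k}\cdots y_j$.
By \eqref{eq_gamma} only $k=j$ contributes, and by \eqref{eq_tri} its contribution is $\pm U_{j-1}$.
\item The term with $\bar\partial\gamma_j$ is $\pm2\pi i\,U_j$.
\item The polynomials $f_1,\dots,f_j$ involve only those $x_i$ which precede $y_j$, so $\gamma_j$ is pulled back from the space of these variables.
For such $x_i$, the odd element $dx_i$ lies in $(y_1,\dots,y_{j-1})$, and hence $d\bar x_i\in(y_1,\dots,y_{j-1})+(\bar y)$.
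Thus $y_1\cdots y_j\,d\gamma_j\in(\bar y)$.
\end{itemize}
By Lemma \ref{lem_bracket}, the differential of $\langle T_j\rangle$ is $\pm\langle U_{j-1}\rangle\pm2\pi i\langle U_j\rangle$.
Combining these homotopies for $j=1,\dots,q$ proves the proposition.
\end{proof}

\begin{cor}\label{cor_kernel}
Let $a,b\in\Lo$ be cocycles. If $b_0$ lies in the ideal generated by $\sqrt I$ and $s(\sqrt I)$, then $\dlcop(a\otimes b)=0$.
\end{cor}
\begin{proof}
By Lemma \ref{lem_inj}, we may evaluate the formula of Lemma \ref{lem_formula} (1) in $\Lo^\infty$.
There we may replace $e$ by $\lambda\langle U_q\rangle$.
Since $[c]\wedge b_0=0$, this map vanishes on all multiples of $b$.
\end{proof}

\begin{cor}\label{cor_vir}
If $[Z]^\vir=0$, then $\dlcop=0$. If $f_1,\dots,f_q$ are algebraically dependent, then $c=0$.
\end{cor}
\begin{proof}
Suppose that $rc=\sum_k\dv\varphi_k$ for an integer $r>0$ and rational functions $\varphi_k$ on subvarieties $W_k\subset Z$. Put
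\[
T=y_1\cdots y_q\sum_k\frac{s\varphi_k}{\varphi_k}\wedge[W_k].
\]
This element does not involve $\bar y$, and it is annihilated by all $f_j$ and $sf_j$. So it satisfies \eqref{eq_cond}.
We have $dx_i\in(y)$ and $d\bar x_i\in(y)+(\bar y)$ for all $i$.
Hence \eqref{eq_tri} and \eqref{eq_PL} give $DT\equiv\pm2\pi i\,rU_q$ modulo $(\bar y)$.
Thus $e\colon\Lo\to A^\infty$ is null-homotopic, and $\dlcop=0$ by Lemmas \ref{lem_formula} (1) and \ref{lem_inj}.

Now let the $f_j$ be algebraically dependent, so that $sf_1\cdots sf_q=0$.
We show by induction that $[c_j]\wedge sf_{j+1}\cdots sf_q=0$.
If this holds for $j-1$, then $sf_j\cdots sf_q$ vanishes on the smooth part of every component of $c_{j-1}$.
Hence $\gamma_j\wedge sf_{j+1}\cdots sf_q=0$, and we apply $\bar\partial$. The case $j=q$ gives $c=0$.
\end{proof}

For the next proposition, recall the theorem of Grauert and Riemenschneider \cite{GR}.
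If $\nu\colon Y\to W'$ is a projective resolution of a complex variety, then $R^r\nu_*\Omega_Y^{\dim Y}=0$ for $r>0$.
If $W'$ is affine, Cartan's Theorem B then shows that the Dolbeault cohomology of $Y$ vanishes in bidegree $(\dim Y,r)$ for $r>0$.

\begin{prop}\label{prop_vanish}
If $Z$ has no proper component, then $H^*(e)=0$.
\end{prop}
\begin{proof}
Let $\omega\in\Lo_n$ be a cocycle, and let $W$ be a component of the cycle $c$.
By assumption, $W$ lies in an irreducible component $W'$ of $Z$ of dimension $n+r$ with $r>0$.
Choose a projective resolution $\nu\colon Y\to W'$.
Let $\widetilde W\subset Y$ be the closure of a closed point of the generic fibre of $\nu^{-1}(W)\to W$.
Then $\nu_*[\widetilde W]$ is a positive multiple of $[W]$.

The current $[\widetilde W]\wedge\nu^*\omega_0$ on $Y$ is $\bar\partial$-closed of bidegree $(n+r,r)$. So it equals $\bar\partial v$ for some current $v$.
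The current $\nu_*v$ on $\C^p$ is annihilated by each $f_j$, because $\nu^*f_j=0$.
Summing over $W$, we obtain a current $u$ of bidegree $(p,q-1)$ with
\[
\bar\partial u=[c]\wedge\omega_0,\qquad f_1u=\dots=f_qu=0 .
\]
By \eqref{eq_tri} and $dx_i\in(y)$, it follows that
\[
D\bigl(y_1\cdots y_q\,\pi(u)\bigr)=\pm y_1\cdots y_q\,\pi([c]\wedge\omega_0).
\]
By Proposition \ref{prop_loc}, $e(\omega)$ is a coboundary in $A^\infty$. By Lemma \ref{lem_inj}, it is a coboundary in $A$.
\end{proof}

\section{Proof of Theorem \ref{thm_main}}
The algebra $A$ is defined over a finitely generated subfield of $\K$.
In (3), we enlarge this subfield so that the given rational equivalence or algebraic relation is defined over it. We then embed it in $\C$.
The operation $\dlcop$ and the cycle $c$ commute with field extension, and the conditions in (1), (2) and (4) are unchanged by it.
So we may assume $\K=\C$.

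The differential of $A$ is the sum of the Koszul differential $\sum_jf_j\,\partial/\partial y_j$ and of terms which raise the word length in $y$.
In particular, the term of lowest word length of a cocycle is a Koszul cycle.
We use this to construct enough cocycles along a proper component. They need not be homogeneous.

\begin{lem}\label{lem_coord}
Let $W$ be a proper component of $Z$, and let $w$ be a smooth point of $W$ lying on no other component.
There are even cocycles $g_1,\dots,g_n\in A$ such that the polynomials $g_i|_{y=0}$ restrict to local coordinates on $W$ at $w$.
\end{lem}
\begin{proof}
Choose $\varphi\in R$ vanishing on the other components, with $\varphi(w)\ne0$.
The ideal $I$ has height $q$ in $R[1/\varphi]$. So the Koszul complex of $f_1,\dots,f_q$ over this ring is exact in positive degrees.

The differential extends to $A[1/\varphi]$.
Suppose that $h\in A[1/\varphi]$ is even and that $dh\in(y)^k$ with $k\ge1$.
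The term of word length $k$ in $dh$ is then a Koszul boundary.
After changing $h$ by an even element of $(y)^{k+1}$, we get $dh\in(y)^{k+1}$.
Since $(y)^{q+1}=0$, every $h\in R$ lifts in this way to an even cocycle $\tilde h\in A[1/\varphi]$ with $\tilde h\equiv h$ modulo $(y)$.

We have $(\tilde\varphi-\varphi)^{q+1}=0$.
By the binomial formula, the cocycles $\tilde\varphi^l$ and $\tilde\varphi^l\tilde x_i$ have no denominators for large $l$, so they lie in $A$.
They reduce to $\varphi^l$ and $\varphi^lx_i$, whose differentials span the cotangent space of $\C^p$ at $w$.
A suitable choice of $n$ of them proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
(1) Suppose that $Z$ has no proper component. By Lemma \ref{lem_formula} (1),
\[
\varepsilon\,\dlcop(a\otimes b)=\pm\bigl[e\bigl(b\cdot(\id\otimes\varepsilon)\tilde a\bigr)\bigr],
\]
and this vanishes by Proposition \ref{prop_vanish}.

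Conversely, let $W$ be a proper component. Take $w$ and $g_1,\dots,g_n$ as in Lemma \ref{lem_coord}, and put $h_i=g_i|_{y=0}$ and $\omega=sg_1\cdots sg_n$.
By Corollary \ref{cor_euler}, $\dlcop(1\otimes\omega)=\pm[e(\omega)]$, and the image of $e(\omega)$ in $R/I$ is, up to sign,
\[
J=\det\frac{\partial(f_1,\dots,f_q,h_1,\dots,h_n)}{\partial(x_1,\dots,x_p)} .
\]
The $p$ functions $f_j$ and $h_i-h_i(w)$ have an isolated common zero at $w$.
In characteristic zero, the Jacobian determinant of such a system does not lie in the ideal it generates in the local ring (\cite{SS}; see also \cite[Theorem 1.1]{Hic}).
Hence $J\notin I$, and $[e(\omega)]\ne0$ in $H^*(A)$.

(2) By (1), it remains to show that $\dlcop=0$ when $Z$ has no proper component.
In this case $H^*(e)=0$ by Proposition \ref{prop_vanish}. Let $a,b\in\Lo$ be cocycles.

Assume first that $H^*(A)\to R/\sqrt I$ is surjective.
Write $b_0$ as a sum of forms $h_0\,sh_1\cdots sh_l$ with $h_i\in R$.
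Replace each $h_i$ by a cocycle of $A$ with the same image in $R/\sqrt I$. This gives a cocycle $b'\in\Lo$.
We have $\dlcop(a\otimes b')=0$ by Lemma \ref{lem_formula} (2), and $\dlcop(a\otimes(b-b'))=0$ by Corollary \ref{cor_kernel}.

Assume next that $n\le1$. We may suppose that $b\in\Lo_k$.
If $k=0$, apply Lemma \ref{lem_formula} (2).
Otherwise $k\ge n$, and $\dlcop(a\otimes b)=\pm[e(b)a]=0$ by Corollary \ref{cor_euler}.

(3) This is Corollary \ref{cor_vir}.

(4) Suppose that the rank is less than $q$ at every point of $Z$.
Then all $q\times q$ minors lie in $\sqrt I$. By Corollary \ref{cor_euler}, $e$ takes values in the ideal generated by $y$ and $\sqrt I$.
By Lemma \ref{lem_formula} (1), every class in the image of $\dlcop$ is represented by a cocycle to which Corollary \ref{cor_kernel} applies.
Hence $\dlcop\circ(\id\otimes\dlcop)=0$.

Conversely, suppose that the rank is $q$ at $w\in Z$.
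Then $Z$ is smooth of dimension $n$ near $w$, and the construction in (1) gives $J(w)\ne0$.
So $[e(\omega)]$ is not nilpotent. By Corollary \ref{cor_euler},
\[
\dlcop(\omega\otimes e(\omega)^k\omega)=\pm[e(\omega)^{k+1}\omega],\qquad
\dlcop(1\otimes e(\omega)^k\omega)=\pm[e(\omega)^{k+1}].
\]
Thus the iterated operation takes the nonzero value $\pm[e(\omega)]^k$ on $1\otimes\omega^{\otimes k}$, for every $k\ge1$.
\end{proof}

\section{Proof of the corollaries and examples}
We use Halperin's theorem that, for a minimal algebra, $H^*(A)$ is finite dimensional if and only if $R/I$ is \cite[Propositions 32.1 and 32.4]{FHT01}.

\begin{proof}[Proof of Corollary \ref{cor_zero}]
Take the minimal model. The $f_j$ are homogeneous for positive weights, so every component of $Z$ contains the origin.
Hence $Z$ has a component of dimension $0$ if and only if $Z=\{0\}$, that is, if and only if $R/I$ is finite dimensional.
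Now apply Theorem \ref{thm_main} (2).
\end{proof}

For Borel constructions we need to compare $Z$ with the spectrum of the cohomology.

\begin{lem}\label{lem_sep}
Let $\K=\C$, and let $B\subset A$ be a polynomial algebra of even cocycles over which $R/I$ is a finite module.
Then $H^*(A)$ is a finite $B$-module, and distinct points of $Z$ define distinct homomorphisms $H^*(A)\to\C$.
\end{lem}
\begin{proof}
Let $\mathfrak a\subset A$ be the differential ideal generated by the $y_j$ and $f_j$. For $k\ge q$,
\[
\mathfrak a^k=\bigoplus_iI^{k-i}\otimes\wedge^iV^\odd .
\]
With the Koszul differential, this is the degree $k$ part of the Koszul complex of the Rees algebra $\bigoplus_lI^l$ on its degree one generators $f_j$.
The homology of that complex is finitely generated and annihilated by these generators. So it vanishes in large degrees.
Removing lowest terms one at a time, we see that $(\mathfrak a^k,d)$ is acyclic for large $k$.
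Thus $H^*(A)=H^*(A/\mathfrak a^k)$, and $A/\mathfrak a^k$ is finite over $B$.

Let $z\ne z'$ be points of $Z$. We may assume that they lie over the same maximal ideal of $B$. Let $\hat B$ be the completion at this ideal.
The even part of $(A/\mathfrak a^k)\otimes_B\hat B$ is a finite $\hat B$-algebra, and hence a product of local rings.
It therefore contains an idempotent $\iota$ with $\iota(z)=1$ and $\iota(z')=0$.
From $d\iota=2\iota\,d\iota$ we get $d\iota=0$.
So $z$ and $z'$ differ on $H^*(A)\otimes_B\hat B$. As they agree on $\hat B$, they differ on $H^*(A)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
Let $\bar H$ be the quotient of $H^*(M;\K)$ by its nilradical.

(1) The elements of $R$ are cocycles, so $H^*(A)\to R/\sqrt I$ is surjective.
A cocycle in $(y)$ is nilpotent.
An element $\sum r_jf_j$ of $I$ is nilpotent in cohomology, since it differs from $d(\sum r_jy_j)$ by a cocycle in $(y)$.
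Hence $\bar H\cong R/\sqrt I$, and Theorem \ref{thm_main} (2) gives the result.

(2) We may assume $\K=\C$. Put $B=H^*(BG)$, and take a model $A=B\otimes\wedge V_F$ of $M\to BG$ whose fibre is the minimal model of $F$.
It is admissible, because $B$ is concentrated in even degrees.
By Halperin's theorem for $F$ and the graded Nakayama lemma, $R/I$ is finite over $B$.
By Lemma \ref{lem_sep}, the map $Z\to\operatorname{Spec}\bar H$ is finite and injective on points.

We now use an argument of Quillen \cite{Qui}.
Cover $F$ by finitely many invariant tubular neighbourhoods of orbits $G/G_i$, and let $\mathbb T_i$ be a maximal torus of $G_i$.
The restriction $H^*(BG_i)\to H^*(B\mathbb T_i)$ is injective.
So a class of $H^*(M)$ vanishing on every $B\mathbb T_i$ vanishes on each member of a finite open cover of $M$, and is nilpotent.
Moreover, $H^*(B\mathbb T_i)$ is finite over $B$.
Hence the affine spaces $\mathfrak t_i=\operatorname{Spec}H^*(B\mathbb T_i)$ map finitely to $\operatorname{Spec}\bar H$ and cover it.

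These maps factor through $Z$, since a model $A\to(H^*(B\mathbb T_i),0)$ of $B\mathbb T_i\to M$ annihilates each $y_j$ and $dy_j$.
It follows that $Z\to\operatorname{Spec}\bar H$ is a finite homeomorphism, and that the $\mathfrak t_i$ cover $Z$.
So the condition on minimal primes says exactly that $Z$ has a proper component.

If it has one, Theorem \ref{thm_main} (1) applies.
If not, every component of $Z$ is the image of an affine space of dimension greater than $n$ under a finite map.
Such an affine space has $\mathrm{CH}_n=0$ \cite[\S1.9]{Ful}, and a finite surjection is surjective on rational Chow groups.
Thus $\mathrm{CH}_n(Z)\otimes\Q=0$, and Theorem \ref{thm_main} (3) applies.
\end{proof}

We close with three pure algebras to which Theorem \ref{thm_W} does not apply. In each of them $|x_i|=2$ and $|y_j|=3$.

\begin{ex}
Let $p=q=2$, with $dy_1=x_1^2$ and $dy_2=x_1x_2$. Then $n=0$ and $Z$ is a line, so $\dlcop=0$.
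\end{ex}

\begin{ex}
Let $p=3$ and $q=2$, with $dy_1=x_1x_2$ and $dy_2=x_1x_3$.
Then $n=1$, and $Z$ is the union of a plane and a line.
The Jacobian matrix has rank $2$ at $(1,0,0)$.
Hence all iterates of $\dlcop$ are nontrivial, although $f_1,f_2$ is not a regular sequence.
\end{ex}

\begin{ex}
Let $f_1,f_2,f_3$ be the minors of a generic $2\times3$ matrix on the columns $12$, $13$ and $23$.
Then $n=3$ and $Z$ is irreducible of dimension $4$, so $\dlcop=0$ by Theorem \ref{thm_main} (2).
Here $c$ is the divisor in $Z$ on which the first column vanishes.
It has infinite order in the divisor class group \cite[Chapter 8]{BV}.
Thus $[Z]^\vir\ne0$, and the sufficient condition of Theorem \ref{thm_main} (3) is not necessary.
\end{ex}

\end{document}
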